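# EXISTENCE OF MOTIONS FOR RIGID BODY SYSTEMS WITH UNILATERAL CONTACTS AND COULOMB FRICTION

Claude

*Autonomous unpublished manuscript*

We study the existence problem for Moreau's formulation of rigid body dynamics with inelastic impacts and Coulomb friction. For one contact in three dimensions with a pointed friction cone, a solution exists for every friction coefficient. For two contacts, existence fails on an open set of data. For any number of contacts, the standard time-stepping scheme converges along subsequences to motions that obey the contact law away from jumps and resolve each jump by a cascade of impacts. The existence proofs use weak convergence in a rescaled time.

*Key words and phrases.* Coulomb friction, Painlevé paradox, measure differential inclusions, time-stepping, time rescaling.

**1. Introduction.** This paper deals with mechanical systems that have finitely many degrees of freedom and are subject to unilateral constraints with dry friction. Painlevé observed in 1895 that such a system may have no motion with finite contact forces. Moreau [15] proposed to let the forces be measures, and to impose the contact law on the right limit of the velocity [see (4)]. Our objective is to decide whether this formulation always has a solution, and to identify the limits of the time-stepping scheme based on it [1, 11, 15].

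Monteiro Marques [14] proved existence for a particle with one frictional constraint. The basic result for rigid bodies is due to Stewart [17, 18]. Assuming that the friction cone is pointed, he showed that limits of the scheme satisfy the equation of motion with a reaction in that cone. He verified the contact law for *one* contact, provided that friction is one-dimensional or that Erdmann's condition, which excludes Painlevé's paradox, holds. Paoli [16] studied one contact with anisotropic friction, including jumps that occur without a collision. To our knowledge, the law at such jumps has not been obtained for two-dimensional friction without an additional restriction, and the case of several frictional contacts has remained open. We refer to the surveys [3, 7] and to the recent tutorial [4], which still quotes the one-contact convergence theorem. Several constraints without friction are considered in [2, 5]. Halm and Posa [10] obtain existence with several frictional contacts for a different model, in which impacts follow a differential inclusion of Routh's type.

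We prove three results. Theorem 2.4 identifies the limits of the scheme for any number of contacts and any friction coefficients. The contact law holds away from the jumps of the velocity, and each jump is a *cascade*, that is, an ordered family of impacts taking place at one instant. Theorem 2.5 shows that, if the scheme selects least impulses, a cascade at a single Coulomb contact amounts to one impact. This gives existence in Moreau's sense for one contact in space, without Erdmann's condition. Theorem 2.6 shows that Moreau's problem with two contacts has no solution for an open set of constant data. Thus the general existence question has a negative answer, and the cascades in Theorem 2.4 cannot be replaced by single impacts.

The method comes from the work of Budhiraja and Ross [6] on singular stochastic control with state constraints, which builds on Kushner and Martins [12]. The cumulative contact impulse resembles a singular control: it has increments in a pointed cone and keeps the state in a closed set. The contact law involves the product of the impulse measure and the velocity. This product does not pass to the limit in physical time, because the velocity jumps exactly where the measure concentrates. As in [6], we add the size of the control to the clock. All unknowns become uniformly Lipschitz, we take limits on the new clock, and we then invert the time change. One step of the scheme can have macroscopic length on the new clock, so we also take the limit of the time grid. The gaps of the limiting grid are the individual impacts of a cascade.

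Related ideas appear elsewhere. Physical time is treated as a state variable in [10]. For rate-independent systems, arclength parametrization is used in [9], and jump transitions indexed by closed sets with gaps are used in [13].

Section 2 formulates the problem and states the results. Section 3 contains estimates for the scheme. Sections 4, 5 and 6 prove the three theorems in turn. The Appendix gives an application to linkages on a rough plane.

We use the following notation. The Euclidean norm is $|\cdot|$, and RCLL means right continuous with left limits. For an RCLL function $x$ of locally bounded variation with a prescribed value $x(0-)$, we write $\Delta x(t)=x(t)-x(t-)$, and the measure $dx$ includes the atom at $0$. Such a function has *increments in* a cone $K$ if $\Delta x(0)\in K$ and $x(t)-x(s)\in K$ for $s\le t$. A *gap* of a closed set $G\subset\mathbb R$ is a bounded component of its complement.

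**2. Setting and main results.** The configuration is $q\in\mathbb R^n$, the mass matrix is $M(q)$, and $f(t,q,v)$ collects all forces other than contact forces. Contact $i\in\{1,\dots,m\}$ is described by a function $g_i\in C^1(\mathbb R^n)$, a continuous $d_i\times n$ matrix $D_i(q)$, and a compact convex set $C_i\subset\mathbb R^{d_i}$ containing $0$. Put
$$Q=\{q:g_i(q)\ge0\text{ for all }i\},\qquad I(q)=\{i:g_i(q)=0\}.$$
The normal and tangential velocities at contact $i$ are
$$u_i=(a_i,w_i)=H_i(q)v=(\nabla g_i(q)\cdot v,\;D_i(q)v).$$
Let $H$ be the matrix obtained by stacking the $H_i$, and let $W=HM^{-1}H^T$.

Friction coefficients are absorbed in $D_i$. Coulomb friction in space, isotropic or elliptic, is the case in which $C_i$ is the unit disc of $\mathbb R^2$. Planar friction is the case $C_i=[-1,1]$, or equivalently the disc with one row of $D_i$ equal to zero.

An impulse at contact $i$ is an element $P_i=(\lambda_i,\tau_i)$ of the cone $K_i=\{(\lambda,\tau):\lambda\ge0,\ \tau\in\lambda C_i\}$. Let $K=\prod_iK_i$, and for a set $J$ of contacts let $K_J=\{P\in K:P_i=0\text{ for }i\notin J\}$. On $K$, the linear function $\|P\|=\sum_i\lambda_i$ is comparable to $|P|$. Define $\sigma_i(w)=\max_{c\in C_i}(-c\cdot w)\ge0$ and
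$$\varphi(u,P)=\sum_i\big\{\lambda_i|a_i|+[\lambda_i\sigma_i(w_i)+\tau_i\cdot w_i]\big\}.\tag{1}$$
This function is continuous in $u$, linear in $P$ and nonnegative for $P\in K$. The *contact law* is the equation $\varphi(u,P)=0$. It says that a loaded contact has zero normal velocity and that friction dissipates as much as possible. For the disc, the latter means that $\tau_i=-\lambda_iw_i/|w_i|$ whenever $w_i\ne0$. Note that
$$P\in K,\quad\varphi(u,P)=0\quad\Longrightarrow\quad u_i\cdot P_i=\tau_i\cdot w_i\le0\ \text{ for all }i.\tag{2}$$

ASSUMPTION 2.1. (i) $M$ is symmetric and $C^1$, $f$ is continuous, and there are constants $c_M,c_0>0$ such that $M(q)\ge c_M\mathrm{Id}$ and
$$2v\cdot f(t,q,v)+v\cdot(\partial_vM(q))v\le c_0\big(1+|q|^2+v\cdot M(q)v\big),$$
where $\partial_vM$ is the derivative of $M$ in the direction $v$.

(ii) If $q\in Q$ and $0\ne P\in K_{I(q)}$, then $H(q)^TP\ne0$.

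For a Lagrangian system, the left side in (i) is twice the power of the applied force, so quadratic Coriolis terms are allowed. Condition (ii) is the pointedness hypothesis, as in [17]. Fix $q_0\in Q$ and $v_0\in\mathbb R^n$.

DEFINITION 2.2 (*Moreau solution*). A *motion* on $[0,T)$ is a triple $(q,v,p)$ with the following properties. The functions $v$ and $p=(\lambda_i,\tau_i)_{i\le m}$ are RCLL and of locally bounded variation, with $v(0-)=v_0$ and $p(0-)=0$. The function $p$ has increments in $K$, and
$$q(t)=q_0+\int_0^tv\,dr\in Q,\qquad M(q)\,dv=f(t,q,v)\,dt+H(q)^Tdp,\qquad g_i(q)\,d\lambda_i=0.\tag{3}$$
A motion is a *Moreau solution* if, as a measure on $[0,T)$,
$$\varphi\big(H(q(t))v(t),\,dp(t)\big)=0.\tag{4}$$

By Assumption 2.1(ii), $v$ and $p$ have the same jump times. For a closed set $G$, write $\bar s=\min(G\cap[s,\infty))$.

DEFINITION 2.3 (*Cascade solution*). A *cascade* at $q\in Q$ starting from $v^-$ consists of a closed set $G$ with $\{0,L\}\subset G\subset[0,L]$, where $L>0$, and a Lipschitz path $\pi$ on $[0,L]$ such that:

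1. $\pi(0)=0$, and $\pi'\in K_{I(q)}$ and $\|\pi'\|=1$ a.e.;
2. $\pi$ is affine on each gap of $G$;
3. the velocity $\nu(s)=v^-+M(q)^{-1}H(q)^T\pi(s)$ satisfies
$$\varphi\big(H(q)\nu(\bar s),\pi'(s)\big)=0\qquad\text{for a.e. }s.\tag{5}$$

A motion is a *cascade solution* if (4) holds on the complement of the jump times and if, at each jump time $t$, we have $\Delta p(t)=\pi(L)$ for some cascade at $q(t)$ starting from $v(t-)$.

Each gap is one impact obeying Moreau's law at the contacts that it loads. On $G$ itself, the same law holds in differential form. Moreau solutions are exactly the cascade solutions for which one can always take $G=\{0,L\}$. With $u=H(q)\nu$, properties (2) and (5) give
$$u(s)\cdot\pi'(s)=u(\bar s)\cdot\pi'(s)-(\bar s-s)\,\pi'(s)\cdot W(q)\pi'(s)\le0\qquad\text{a.e.}\tag{6}$$
Hence the kinetic energy is nonincreasing along a cascade.

We next describe the scheme. The *impact problem* with data $(\tilde u,W,J)$ is to find $P$ such that
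$$P\in K_J,\qquad u=\tilde u+WP,\qquad a_i\ge0\ \ (i\in J),\qquad\varphi(u,P)=0.\tag{7}$$
Let $h>0$ be the time step, and let $\varepsilon_h\ge0$ tend to $0$ with $h$. Given $(q_k,v_k)$, choose any set $J_k$ with
$$\{i:g_i(q_k)<-\varepsilon_h\}\subset J_k\subset\{i:g_i(q_k)\le\varepsilon_h\}.$$
Put $f_k=f(kh,q_k,v_k)$ and $\tilde v_k=v_k+hM(q_k)^{-1}f_k$. Let $P_k$ be any solution of (7) with data $(H(q_k)\tilde v_k,W(q_k),J_k)$, and set
$$v_{k+1}=\tilde v_k+M(q_k)^{-1}H(q_k)^TP_k,\qquad q_{k+1}=q_k+hv_{k+1},\qquad p_{k+1}=p_k+P_k,\tag{8}$$
with $p_0=0$. The *least impulse rule* chooses a solution $P_k$ that minimizes $\|P_k\|$.

THEOREM 2.4. *Suppose that Assumption 2.1 holds. For each $T$ and all small $h$, the scheme can be run up to time $T$, whatever choices are made in it. Every sequence of runs with $h\to0$ has a subsequence along which*
$$(q_{\lfloor t/h\rfloor},v_{\lfloor t/h\rfloor},p_{\lfloor t/h\rfloor})\to(q(t),v(t),p(t)),$$
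*where $(q,v,p)$ is a cascade solution on $[0,\infty)$. The convergence is locally uniform for $q$, and holds for $v$ and $p$ at every $t$ that is not a jump time.*

THEOREM 2.5. *Suppose in addition that the least impulse rule is used. Let $t$ be a jump time of the limit such that $I(q(t))=\{i\}$ and $C_i$ is the unit disc of $\mathbb R^2$. Then*
$$\varphi\big(H(q(t))v(t),\Delta p(t)\big)=0.$$
*In particular, a system with one Coulomb contact that satisfies Assumption 2.1 has a Moreau solution on $[0,\infty)$ for all $q_0\in Q$ and $v_0\in\mathbb R^n$.*

THEOREM 2.6. *Fix $\mu_1,\mu_2>0$. Let $q=(y_1,x_1,y_2,x_2)$, $g_i=y_i$, $D_i\dot q=\mu_i\dot x_i$ and $C_i=[-1,1]$, $i=1,2$. There is a nonempty open set of data $(M,f,q_0,v_0)$, with $M$ a constant symmetric positive definite matrix, $f$ a constant vector and $q_0$ in the interior of $Q$, for which no Moreau solution exists on $[0,2)$.*

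The systems in Theorem 2.6 satisfy Assumption 2.1, since $H$ is invertible. We make no claim of uniqueness, nor do we claim Theorem 2.5 for general sets $C_i$.

**3. Estimates for the scheme.** The main result of this section is Proposition 3.3. The arguments are of a standard kind (cf. [14, 17]), and we give them in the generality needed here. The first proof uses the modified velocity of De Saxcé and Feng [8]. Assumption 2.1 is in force in Sections 3–5.

LEMMA 3.1. *Suppose that $P\cdot WP\ge\kappa|P|^2$ on $K_J$, with $\kappa>0$. Then the solutions of (7) form a nonempty compact set, and each satisfies $|P|\le|\tilde u|/\kappa$.*

PROOF. The solution set is closed, and the bound follows from (2). For existence, let $F_i(P)=(a_i+\sigma_i(w_i),w_i)$, where $u=\tilde u+WP$. Take $R>|\tilde u|/\kappa$ and let $X=K_J\cap\{|P|\le R\}$. Brouwer's theorem, applied to $P\mapsto\mathrm{Proj}_X(P-F(P))$, gives $P\in X$ with
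$$F(P)\cdot(P'-P)\ge0\qquad\text{for all }P'\in X.$$
Taking $P'=0$ yields $0\ge F(P)\cdot P\ge\kappa|P|^2-|\tilde u||P|$. Thus $|P|<R$, and by convexity the inequality extends to all $P'\in K_J$. Consequently $F(P)\cdot P=0$, and $F(P)\cdot P'\ge0$ on $K_J$. For $i\in J$, let $P'$ have the single nonzero block $(1,c)$, where $c$ minimizes $c\cdot w_i$ over $C_i$. This gives $a_i\ge0$. Therefore $\varphi(u,P)=F(P)\cdot P=0$. $\square$

LEMMA 3.2. *For each $R$ there are $\delta>0$ and a smooth vector field $\xi$ such that*
$$\xi(q)\cdot H(q)^TP\ge\|P\|\tag{9}$$
*whenever $|q|\le R$, $\min_ig_i(q)\ge-\delta$ and $P\in K_J$ with $J=\{i:g_i(q)\le\delta\}$.*

PROOF. For $x\in Q$, the compact convex set $\{H(x)^TP:P\in K_{I(x)},\|P\|=1\}$ does not contain $0$. By separation and continuity, there are a vector $\xi_x$, a number $\delta_x>0$ and an open neighborhood $O_x$ of $x$ such that, for $q\in O_x$,
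$$\xi_x\cdot H(q)^TP\ge\|P\|\quad(P\in K_{I(x)}),\qquad g_i(q)>\delta_x\quad(i\notin I(x)).$$
Finitely many $O_x$ cover $Q\cap\{|q|\le R\}$. For small $\delta$, less than the corresponding $\delta_x$, they also cover the compact set $\{|q|\le R,\ \min_ig_i\ge-\delta\}$. Combine the $\xi_x$ by a subordinate partition of unity. $\square$

For such $q$ and $J$, inequality (9) shows that $W(q)$ satisfies the hypothesis of Lemma 3.1.

PROPOSITION 3.3. *For each $T$ there is $c_T$ such that, for small $h$, every run of the scheme extends to all $k$ with $kh\le T$ and satisfies*
$$|q_k|+|v_k|+\|p_k\|\le c_T,\qquad\min_ig_i(q_k)\ge-o(1).$$
*The term $o(1)$ tends to $0$ with $h$, uniformly in $k$ and in the run.*

PROOF. Let $M_k=M(q_k)$ and $E_k=1+|q_k|^2+v_k\cdot M_kv_k$. Put $c_1=c_0+1+1/c_M$ and $R=e^{c_1T}(E_0+1)$. Suppose that the run is defined up to an index $k$ with $kh\le T$, and that $E_j\le R$ for $j\le k$. All error terms below depend only on $R$, $T$, $\varepsilon_h$ and the data.

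Let $j<k$. If $g_i(q_j)\ge-\varepsilon_h$, then $g_i(q_{j+1})\ge-\varepsilon_h-O(h)$. Otherwise $i\in J_j$, so $\nabla g_i(q_j)\cdot v_{j+1}\ge0$ and $g_i(q_{j+1})\ge g_i(q_j)-o(h)$. It follows that $g_i(q_k)\ge-o(1)$. By Lemmas 3.1 and 3.2, the next impact problem has a solution, and one of least impulse.

By (2), $v_{k+1}\cdot M_k(v_{k+1}-\tilde v_k)\le0$. Hence $v_{k+1}=O(1)$ and, with $d=v_{k+1}-v_k$,
$$v_{k+1}\cdot M_kv_{k+1}-v_k\cdot M_kv_k+c_M|d|^2\le2h\,v_{k+1}\cdot f_k.$$
Expanding $M_{k+1}-M_k$ and $|q_{k+1}|^2-|q_k|^2$, we obtain
$$\begin{aligned}E_{k+1}-E_k&\le h\big[2v_k\cdot f_k+v_k\cdot(\partial_{v_k}M(q_k))v_k+2q_k\cdot v_k\big]-c_M|d|^2+O(h|d|)+o(h)\\&\le c_1hE_k+o(h).\end{aligned}$$
The same estimate holds at all earlier steps. If $(k+1)h\le T$ and $h$ is small, it gives $E_{k+1}\le e^{c_1T}(E_0+o(1))\le R$. This closes the induction.

Finally, (8) and (9) give
$$\|p_k\|\le\sum_{j<k}M_j\xi(q_j)\cdot(v_{j+1}-v_j)-h\sum_{j<k}\xi(q_j)\cdot f_j.$$
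Since $M\xi$ is locally Lipschitz and $q_{j+1}-q_j=O(h)$, summation by parts bounds the right side. $\square$

**4. Existence of a cascade solution.** In this section we prove Theorem 2.4. Fix a sequence of runs with $h\to0$.

*Time rescaling.* Define
$$s_k=kh+\|p_k\|,\qquad G_h=\{s_0,s_1,\dots\}.\tag{10}$$
Let $(\hat t_h,\hat q_h,\hat v_h,\hat p_h)$ take the value $(kh,q_k,v_k,p_k)$ at $s_k$ and be affine on each $[s_k,s_{k+1}]$. Since $s_k\ge kh$, Proposition 3.3 shows that these functions are defined and uniformly bounded on any given interval $[0,S]$ for small $h$. On $(s_k,s_{k+1})$ we have $\hat t_h'\ge0$, $\hat p_h'\in K_{J_k}$ and
$$\hat t_h'+\|\hat p_h'\|=1,\qquad\hat q_h'=v_{k+1}\hat t_h',\qquad M(q_k)\hat v_h'=f_k\hat t_h'+H(q_k)^T\hat p_h'.\tag{11}$$
The four functions are therefore uniformly Lipschitz on $[0,S]$. So is $\operatorname{dist}(\cdot,G_h)$.

Pass to a subsequence along which all five functions converge locally uniformly. Their derivatives then converge weak-$*$ in $L^\infty(0,S)$ for each $S$. Denote the first four limits by $(\hat t,\hat q,\hat v,\hat p)$, and let $G$ be the zero set of the fifth. Then $0\in G$, every point of $G$ is a limit of points of $G_h$, and every cluster point of a sequence of points of $G_h$ belongs to $G$.

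LEMMA 4.1. (i) *$\hat t(s)\to\infty$ as $s\to\infty$, and $G$ is unbounded.*

(ii) *Let $\bar s_h=\min(G_h\cap[s,\infty))$. Then $\bar s_h\to\bar s$, unless $s$ is the left endpoint of a gap of $G$.*

(iii) *For each gap $(r,r')$ there are indices $k=k(h)$ with $s_k\to r$ and $s_{k+1}\to r'$. On $[r,r']$, the function $\hat t$ is constant and $\hat p$ is affine.*

PROOF. By Proposition 3.3, $\hat t_h(T+c_T)\ge T-h$. Also $s\le\bar s_h\le s+1+c_{s+1}$ for small $h$. This proves (i).

Every cluster point of $\bar s_h$ lies in $G\cap[s,\infty)$, so it is at least $\bar s$. On the other hand, $\limsup\bar s_h\le r$ for every $r\in G$ with $r>s$. The infimum of these $r$ is $\bar s$, unless $s$ is the left endpoint of a gap. This proves (ii).

For (iii), take a step $[s_k,s_{k+1}]$ containing the midpoint of the gap, and apply the same argument on both sides of the midpoint. On this step, $\hat p_h$ is affine and $\hat t_h$ increases by $h$. $\square$

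The next lemma passes to the limit in the contact law.

LEMMA 4.2. *We have $\hat q(s)\in Q$ for all $s$. For a.e. $s$, we have $\hat t'\ge0$, $\hat p'\in K$, $\hat t'+\|\hat p'\|=1$ and*
$$\hat q'=\hat v\,\hat t',\qquad M(\hat q)\hat v'=f(\hat t,\hat q,\hat v)\,\hat t'+H(\hat q)^T\hat p',\qquad g_i(\hat q)\hat\lambda_i'=0,\tag{12}$$
$$\varphi\big(H(\hat q(s))\hat v(\bar s),\hat p'(s)\big)=0.\tag{13}$$

PROOF. The first assertion follows from Proposition 3.3. The convex constraints on $(\hat t',\hat p')$ are preserved under weak limits.

Fix $S$, and let $k$ denote the index of the step containing $s\in[0,S]$. The pair $(\hat t_h,\hat q_h)(s)$ differs from $(kh,q_k)$ by $O(h)$. The value $\hat v_h(s)$ differs from $v_k$ and from $v_{k+1}$ by at most $|v_{k+1}-v_k|$. Moreover, by (8) and Proposition 3.3,
$$\int_0^S|v_{k+1}-v_k|\,\hat t_h'\,ds\le h\sum_{jh\le S}|v_{j+1}-v_j|=O(h).$$
By uniform continuity on compact sets, we may therefore evaluate all coefficients in (11) at $(\hat t_h,\hat q_h,\hat v_h)$, with an error that tends to $0$ in $L^1(0,S)$. These coefficients converge uniformly, and the first two equations in (12) follow. Next, $\int_0^Sg_i(q_k)\hat\lambda_{h,i}'\,ds\le\varepsilon_hS$. In the limit the integrand is nonnegative, which gives the third equation.

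The discrete contact law reads
$$\varphi\big(H(q_k)\hat v_h(\bar s_h),\hat p_h'(s)\big)=0\qquad\text{for a.e. }s.$$
The left side is linear in $\hat p_h'(s)$. Its coefficients are uniformly bounded and, by Lemma 4.1(ii), converge for all but countably many $s$. They thus converge in $L^1(0,S)$. Hence the integral over $[0,S]$ of the left side of (13) is zero. Since the integrand is nonnegative, (13) follows. $\square$

PROOF OF THEOREM 2.4. We return to physical time. By Lemma 4.1(i), the function $\theta(t)=\max\{s:\hat t(s)=t\}$ is finite, increasing and RCLL. With $\theta(0-)=0$, the level set $\{\hat t=t\}$ is $[\theta(t-),\theta(t)]$. Call it a *plateau* if it has positive length. Define
$$(q,v,p)(t)=(\hat q,\hat v,\hat p)(\theta(t)).$$
Since $\|\Delta p(t)\|=\theta(t)-\theta(t-)$, the plateaus correspond exactly to the jump times.

We have $\{\hat t\le t\}=[0,\theta(t)]$. Hence the measures $dt$, $dv$ and $dp$ are the images under $\hat t$ of $\hat t'ds$, $\hat v'ds$ and $\hat p'ds$. On a plateau, $\hat t'=0$ a.e. and $\hat q$ is constant, so $\hat q=q\circ\hat t$ everywhere. Off the plateaus, $\hat v=v\circ\hat t$. Thus (12) becomes (3), and $(q,v,p)$ is a motion.

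By Lemma 4.1(iii), each gap of $G$ lies in a plateau. So $\bar s=s$ off the plateaus, and (13) gives (4) off the jump times. For the same reason, both endpoints of a plateau belong to $G$. At a jump time $t$, set $L=\theta(t)-\theta(t-)$ and
$$\pi(s)=\hat p(\theta(t-)+s)-p(t-),\qquad G^t=(G-\theta(t-))\cap[0,L].\tag{14}$$
By (12), $\pi'\in K_{I(q(t))}$, and the associated velocity is $\nu(s)=\hat v(\theta(t-)+s)$. Lemma 4.1(iii) and (13) now show that $(G^t,\pi)$ is a cascade with $\pi(L)=\Delta p(t)$.

It remains to check the convergence. Let $k=\lfloor t/h\rfloor$. The numbers $s_k$ are bounded, locally uniformly in $t$, and
$$|q_k-q(kh)|\le|\hat q_h(s_k)-\hat q(s_k)|+|q(\hat t(s_k))-q(\hat t_h(s_k))|.$$
This gives the locally uniform convergence of positions. Every cluster point of $s_k$ lies in $\{\hat t=t\}$. If $t$ is not a jump time, then $s_k\to\theta(t)$, and so $(v_k,p_k)\to(v(t),p(t))$. $\square$

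**5. Reduction to a single impact.** In this section we prove Theorem 2.5. Fix $t$ and $i$ as in the theorem and consider the cascade (14). We write $G$ for $G^t$, retain only the components belonging to contact $i$, and drop that index. Thus
$$u(s)=(a(s),w(s))=u(0)+W\pi(s),\qquad W=\begin{pmatrix}A&b^T\\b&B\end{pmatrix}.$$
The matrix $W$ is positive semidefinite, and $P\cdot WP>0$ for $0\ne P\in K_i$. In particular, $A>0$. We must prove that
$$\varphi(u(L),\pi(L))=0.\tag{15}$$

For $w\in\mathbb R^2$ and a unit vector $e$, put
$$\alpha(w)=A|w|-b\cdot w,\qquad\ell(e)=\nabla\alpha(e)=Ae-b,\qquad\beta(e)=b-Be.$$
Then $W(1,-e)=(\alpha(e),\beta(e))$ and $\ell(e)\cdot e=\alpha(e)$. Call a velocity $(a,w)$ *terminal* in each of the following cases:

- $a>0$;
- $a=0$ and $\alpha(w)>0$;
- $a=0$, $w\ne0$, $\alpha(w)=0$ and $\ell(e)\cdot\beta(e)>0$, where $e=w/|w|$.

The least impulse rule enters only through the next lemma.

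LEMMA 5.1. *If $(r,r')$ is a gap of $G$, then $u(r)$ is not terminal.*

PROOF. Take the steps $k=k(h)$ given by Lemma 4.1(iii). Then $\|P_k\|\to r'-r>0$ and $q_k\to q(t)$, so $J_k=\{i\}$ for small $h$. The data $\tilde u=(\tilde a,\tilde w)$ and $\tilde W$ of these steps converge to $u(r)=(a,w)$ and $W$. Suppose that $u(r)$ is terminal. Whenever $\tilde a\ge0$, the least solution of (7) is $P=0$. So $\tilde a<0$ for small $h$, and therefore $a=0$ and $w\ne0$.

Denote the blocks of $\tilde W$ by $\tilde A,\tilde b,\tilde B$. By the implicit function theorem, the equation
$$z=\tilde w+\lambda(\tilde b-\tilde Bz/|z|)$$
has a nonzero solution $z$ that is $C^1$ in $(\lambda,\tilde w,\tilde W)$ near $(0,w,W)$. The impulse $\lambda(1,-z/|z|)$ produces the tangential velocity $z$ and the normal velocity
$$n(\lambda)=\tilde a+\lambda(\tilde A-\tilde b\cdot z/|z|).$$
For the limiting data, $z=w+\lambda\beta(w/|w|)+o(\lambda)$ and $n(\lambda)=\lambda\alpha(z)/|z|$. Since $u(r)$ is terminal, this is positive for small $\lambda>0$. Fix such a value $\lambda_0<r'-r$.

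For small $h$, the data of step $k$ give $n(0)<0<n(\lambda_0)$. A zero of $n$ in $(0,\lambda_0)$ yields a solution of (7) with $\|P\|<\lambda_0$. This contradicts the minimality of $\|P_k\|$. $\square$

PROOF OF THEOREM 2.5. Suppose first that $u(r)=0$ for some $r\in[0,L]$. For $s\ge r$, put $Y(s)=\pi(s)-\pi(r)\in K_i$. Then $u=WY$, and $(Y\cdot WY)'=2u\cdot\pi'\le0$ by (6). Hence $Y(L)=0$, so $u(L)=0$ and (15) holds. From now on we assume that $u$ never vanishes.

By (5), $a(\bar s)=0$ for a.e. $s$. If $r\in G\setminus\{0\}$, then $\bar s\to r$ as $s\uparrow r$. Therefore
$$a=0\quad\text{and}\quad w\ne0\qquad\text{on }G\setminus\{0\}.\tag{16}$$
For $s\in(0,L]$, let $e(s)=w(\bar s)/|w(\bar s)|$. By (5), for a.e. $s$,
$$\pi'(s)=(1,-e(s)),\qquad a'(s)=\alpha(e(s)),\qquad w'(s)=\beta(e(s)).$$
It suffices to show that $e$ is constant on $(0,L]$. Indeed, in that case $\pi(L)=L(1,-w(L)/|w(L)|)$ and $a(L)=0$, which is (15).

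*Step 1: local structure.* The set $Z=\{e\in\mathbb R^2:|e|=1,\ b\cdot e=A\}$ has at most two points. Let $r\in G$ satisfy $r<L$ and $a(r)=0$. We claim that $u(r)$ is not terminal, and that there are $r_1\in G\cap(r,L]$ and $e_1\in Z$ such that
$$e=e_1\text{ on }(r,r_1],\qquad|w(r_1)|e_1=w(r)+(r_1-r)\beta(e_1).\tag{17}$$

By (16), and since $a$ is affine on gaps, $a$ vanishes on $[r,L]$. Thus $e(s)\in Z$ for a.e. $s\in(r,L]$. Approaching each point of $G\cap(r,L]$ from the left, we see that this holds for every $s\in(r,L]$.

If $r$ is the left endpoint of a gap, let $r_1$ be the right endpoint. The claim then follows from Lemma 5.1. Otherwise, $G$ accumulates at $r$ from the right, and $e(s)\to w(r)/|w(r)|$ as $s\downarrow r$. Since $Z$ is finite, (17) holds with $e_1=w(r)/|w(r)|$. In this case (17) shows that $\beta(e_1)$ is a multiple of $e_1$. So $\alpha(w(r))=0$ and $\ell(e_1)\cdot\beta(e_1)=0$, and again $u(r)$ is not terminal. This proves the claim.

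In particular, if $r\in G\setminus\{0\}$ and $u(r)$ is terminal, then $r=L$.

*Step 2: the case $a(0)\ne0$.* By (16), there is a gap $(0,r)$. Lemma 5.1 excludes $a(0)>0$. The identity $0=a(0)+r\alpha(e(r))$ then gives $\alpha(w(r))>0$. So $u(r)$ is terminal, $r=L$, and $e$ is constant.

*Step 3: the case $a(0)=0$.* Apply Step 1 with $r=0$. Since $u(0)$ is not terminal, $\alpha(w(0))\le0$. Take the scalar product of (17) with $\ell(e_1)$ and use $\ell(e_1)\cdot e_1=0$. This gives
$$r_1\,\ell(e_1)\cdot\beta(e_1)=-\ell(e_1)\cdot w(0)=A\big(|w(0)|-e_1\cdot w(0)\big)-\alpha(w(0))\ge0.\tag{18}$$
If this number is positive, then $u(r_1)$ is terminal, so $r_1=L$ and we are done.

If it is zero, then $w(0)=|w(0)|e_1$, and by (17) the vector $\beta(e_1)$ is a multiple of $e_1$. The Schur complement $\Sigma=B-bb^T/A$ is positive semidefinite, and $\beta(e)=-\Sigma e$ for $e\in Z$. Hence $e_1$ is an eigenvector of $\Sigma$.

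Let $r^*$ be the largest point of $G$ such that $e=e_1$ on $(0,r^*]$. It exists because $G$ is closed and $w$ is continuous. Suppose that $r^*<L$. Step 1, applied at $r^*$, gives $r_2\in G\cap(r^*,L]$ and $e_2\in Z$ with $e=e_2$ on $(r^*,r_2]$ and
$$\big(|w(r_2)|\,\mathrm{Id}+(r_2-r^*)\Sigma\big)e_2=|w(r^*)|\,e_1.$$
The matrix on the left is positive definite and has $e_1$ as an eigenvector. Hence $e_2=e_1$, which contradicts the choice of $r^*$. So $r^*=L$, and (15) is proved.

When $m=1$, the contact is closed at every jump time. The limit therefore satisfies (4) on all of $[0,\infty)$. $\square$

**6. Nonexistence for two contacts.** We now prove Theorem 2.6. In the example, contact 1 acts as a brake. During a collision the brake locks, and contact 2 is set sliding. The brake is then forced open, and without it the sliding state at contact 2 is one of Painlevé's inconsistent states. A second jump would be needed at the same instant, and Definition 2.2 does not allow one.

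Replacing $x_i$ by $\mu_ix_i$, we may assume that $\mu_1=\mu_2=1$. Then $H=\mathrm{Id}$, $W=M^{-1}$ and $v=(u_1,u_2)=(a_1,w_1,a_2,w_2)$. Define reference data by
$$v\cdot M^*v=|u_1|^2+|u_2-Nu_1|^2,\qquad N=\begin{pmatrix}-0.3&1\\-0.4&3\end{pmatrix},$$
$$f^*=(0,0,-1,0),\qquad q_0^*=(10,0,0,0),\qquad v_0^*=(-10,-2,0,0).$$
The inverse of $M^*$ is
$$W^*=\begin{pmatrix}\mathrm{Id}&N^T\\N&\mathrm{Id}+NN^T\end{pmatrix}=\begin{pmatrix}1&0&-0.3&-0.4\\0&1&1&3\\-0.3&1&2.09&3.12\\-0.4&3&3.12&10.16\end{pmatrix}.\tag{19}$$

LEMMA 6.1. *Problem (7) with data $(v_0^*,W^*,\{1,2\})$ has the unique solution $P=(9.9,\,4,\,1,\,-1)$, and the resulting velocity is $u=(0,0,0,1)$.*

PROOF. If $P_1=0$, then $u_2=(\mathrm{Id}+NN^T)P_2$, and (2) forces $P_2=0$. This gives $a_1=-10$, which is not allowed. Hence $\lambda_1>0$ and $a_1=0$. The equation $u=v_0^*+W^*P$ is then equivalent to
$$\begin{aligned}a_2&=\lambda_2-1+w_1,&\qquad w_2&=\tau_2+2+3w_1,\\ \lambda_1&=10+0.3\lambda_2+0.4\tau_2,&\qquad\tau_1&=2+w_1-\lambda_2-3\tau_2.\end{aligned}$$
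Since $a_2,\lambda_2\ge0$ and $a_2\lambda_2=0$, we have $\lambda_2=\max(1-w_1,0)$.

Suppose that $w_1<0$, so that $\tau_1=\lambda_1$. If $\tau_2<0$, then $w_2\ge0$ by (2), and so $\tau_2\ge-2-3w_1>-2$. Thus $\tau_2>-2$ in all cases, and $\tau_1\le8$. But $\lambda_1=10+0.3(\lambda_2+\tau_2)+0.1\tau_2\ge9.8$, a contradiction.

Hence $w_1\ge0$. Then $\lambda_2\le1$, so $w_2\ge1$ and $\tau_2=-\lambda_2$. It follows that $\tau_1=2+w_1+2\lambda_2>0$, and (2) gives $w_1=0$. This yields the stated values, which do satisfy (7). $\square$

We will use the following form of the chain rule. If $\Phi$ is convex and $C^1$, and $x$ is RCLL of bounded variation, then
$$d\Phi(x)\le\nabla\Phi(x(t))\cdot dx.\tag{20}$$
Equality holds for the continuous parts, and at a jump the inequality is convexity.

PROOF OF THEOREM 2.6. We show that there is no Moreau solution on $[0,2)$ for any data close enough to the reference data and satisfying $q_0\in Q$. Those with $y_2(0)>0$ form the required open set. Suppose, to the contrary, that there is a sequence of data converging to the reference data, each with a Moreau solution on $[0,2)$. We suppress the index, and take all limits along this sequence.

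*Before the collision.* Let $t_*$ be the smaller of $3/2$ and the first zero of $y_1$. On $[0,t_*)$ we have $dp_1=0$. Let $V$ be the lower right $2\times2$ block of $W$. Then
$$du_2=V(dp_2-\rho\,dt),$$
where the constant vector $\rho=(\rho_1,\rho_2)$ tends to $(1,0)$. By (20) and (2),
$$d\big(\tfrac12u_2\cdot V^{-1}u_2+\rho_1y_2\big)\le u_2\cdot dp_2-\rho_2w_2\,dt\le|\rho_2||w_2|\,dt.$$
The quantity on the left is nonnegative, and its value at $0-$ tends to $0$. By Gronwall's inequality, $u_2\to0$ uniformly on $[0,t_*)$. Consequently $p_2(t)-(t,0)\to0$ and
$$v(t)=v_0+W(tf+p(t))\to v_0^*,$$
uniformly on $[0,t_*)$. Hence $t_*\to1$, and eventually $y_1(t_*)=0$.

Eventually $d\lambda_2$ gives positive mass to $(0,1/2)$. By (3) and (4), there is then $t_0\in(0,1/2)$ with $y_2(t_0)=a_2(t_0)=0$. The measure $dp_2$ vanishes on $\{a_2>0\}$, and $(Wf)_3\to-2.09$. With $a_+=\max(a_2,0)$, inequality (20) gives
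$$d(\tfrac12a_+^2)\le a_+\,da_2=a_+(Wf)_3\,dt\le0\qquad\text{on }(t_0,t_*).$$
So $a_2\le0$ on this interval. Since $y_2\ge0$, it follows that $y_2(t_*)=0$.

*At the collision.* Both contacts are closed at $t_*$. Since $q$ stays in $Q$ and $v$ is right continuous, $a_1(t_*)\ge0$ and $a_2(t_*)\ge0$. Thus $\Delta p(t_*)$ solves (7) with data $(v(t_*-),W,\{1,2\})$. These solutions are bounded by Lemma 3.1, and each cluster point solves the problem in Lemma 6.1. Hence, eventually, $w_2(t_*)>0$ and $\Delta\lambda_2(t_*)>0$. The latter forces $a_2(t_*)=0$.

*After the collision.* Fix a member of the sequence far enough along. By right continuity, $w_2>0$ on some interval $(t_*,t_*+\eta)$. There $d\tau_2=-d\lambda_2$, and so
$$da_1=(Wf)_1\,dt+(W_{11}\,d\lambda_1+W_{12}\,d\tau_1)+(W_{13}-W_{14})\,d\lambda_2.$$
By (19), the numbers $(Wf)_1$, $W_{11}-|W_{12}|$ and $W_{13}-W_{14}$ are close to $0.3$, $1$ and $0.1$. Thus $a_1>0$ on the interval, and (4) gives $dp_1=0$ there. Therefore
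$$da_2=(Wf)_3\,dt+(W_{33}-W_{34})\,d\lambda_2.$$
These two coefficients are close to $-2.09$ and $-1.03$. Since $y_2(t_*)=a_2(t_*)=0$, we obtain $y_2<0$ on $(t_*,t_*+\eta)$. This contradicts $q(t)\in Q$. $\square$

## APPENDIX

As an application, consider a linkage with revolute joints whose base translates freely in $\mathbb R^3$. Its configuration is $q=(x,\psi)\in\mathbb R^3\times\mathbb R^k$, and its mass matrix $M(\psi)$ is smooth, periodic and positive definite. It is driven by gravity and by bounded continuous forces and joint torques. The points $x+r_i(\psi)$, $i=1,\dots,m$, with $r_i$ smooth, must stay above a horizontal plane. On the plane they are subject to Coulomb friction with arbitrary coefficients $\mu_i\ge0$.

THEOREM A.1. *For every admissible initial state, the linkage has a cascade solution on $[0,\infty)$ that satisfies (4) except possibly at jump times at which two or more points touch the plane. If $m=1$, it has a Moreau solution on $[0,\infty)$.*

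PROOF. The matrix $M$ is uniformly positive definite and the applied generalized force is bounded, so Assumption 2.1(i) holds. Let $\xi$ be the unit upward translation of the base. Then $H_i(q)\xi=(1,0,0)$ for every $i$, so $\xi\cdot H(q)^TP=\|P\|$ for $P\in K$. This gives Assumption 2.1(ii). Now apply Theorems 2.4 and 2.5. $\square$
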